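\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Diophantine tuples and prime divisors]
{Diophantine tuples and the number of prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $D(n)$-tuple is a set of nonzero integers in which the product of any two
distinct members, increased by $n$, is a square. Dujella recently showed that
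a positive $D(\pm p^r)$-tuple with no element divisible by the prime $p$ has
fewer than $2^{121}$ elements, and deduced the bound $O(r)$ without the
divisibility condition. We lower $2^{121}$ to $36$. We then remove both the
divisibility condition and the restriction to prime powers: for every integer
$n$ with $|n|\ge2$, every $D(n)$-tuple has fewer than $10^5\,\omega(n)$
elements, where $\omega(n)$ is the number of distinct prime divisors of $n$.
In particular, the size of a $D(\pm p^r)$-tuple is bounded independently of
$p$ and $r$. The proof combines interpolation determinants, a $p$-adic zero
estimate and Thue's method.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $n\ne0$, a finite set $A$ of nonzero integers is called a
$D(n)$-tuple if $ab+n$ is a perfect square whenever $a,b\in A$ are distinct.
It is \emph{positive} if all its elements are positive. We write $M_n$ for
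the supremum of $|A|$ over all $D(n)$-tuples, and $M_n^+$ for the supremum
over the positive ones. For example, $M_1^+=4$ by a theorem of He, Togb\'e and
Ziegler~\cite{HTZ}, and $M_{-1}^+=3$ by a theorem of Bonciocat, Cipu and
Mignotte~\cite{BCM}.

One expects $M_n$ to be bounded by an absolute constant, since this would
follow from the uniformity conjecture of Caporaso, Harris and
Mazur~\cite{CHM}. Unconditionally, Dujella~\cite{Dcamb,DBounds} showed that
$M_n^+\le31$ for $|n|\le400$ and $M_n^+<15.476\log|n|$ for $|n|>400$. The
coefficient of $\log|n|$ was lowered by Becker and Murty~\cite{BM}, and then
to $2+o(1)$ by Yip~\cite{Yip}.

Bounds that do not grow with $|n|$ go back to Dujella and Luca~\cite{DL}. They
proved $M_{\pm p}^+<3\cdot2^{168}$ for primes $p$, and for squarefree $n$ they
bounded $M_n^+$ in terms of the number $\omega(n)$ of distinct prime divisors
of $n$. Dujella~\cite{DPP} recently treated prime powers. Following him, we
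call a $D(\pm p^r)$-tuple \emph{reduced} if none of its elements is divisible
by $p$. His main theorem says that a positive reduced $D(\pm p^r)$-tuple has
fewer than $2^{121}$ elements. For tuples that need not be reduced it yields
$M_{\pm p^r}^+=O(r)$.

Our main result has no dependence on the exponents and applies to all tuples,
whatever the signs of their elements and their common factors with $n$.

\begin{theorem}[arbitrary parameters]\label{thm:main}
For every integer $n$ with $|n|\ge2$,
\[
 M_n<10^5\,\omega(n).
\]
\end{theorem}

Since $\omega(n)\ll\log|n|/\log\log|n|$, this is also smaller than the bound
of~\cite{Yip} for all large $|n|$.

\begin{corollary}[all prime powers]\label{cor:pp}
For every prime $p$ and every $r\ge1$, a $D(\pm p^r)$-tuple, reduced or not,
has fewer than $10^5$ elements.
\end{corollary}

\begin{corollary}[rational tuples]\label{cor:rational}
Let $S$ be a nonempty finite set of primes. Let $A$ be a finite set of nonzero
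rational numbers whose denominators have all their prime factors in $S$. If
$ab+1$ is a rational square for all distinct $a,b\in A$, then
$|A|<10^5\,|S|$.
\end{corollary}

In the situation of~\cite{DPP}, a short argument gives a much smaller
constant.

\begin{theorem}[reduced tuples]\label{thm:reduced}
A positive reduced $D(\pm p^r)$-tuple has at most $36$ elements, for every
prime $p$ and every $r\ge1$.

Moreover, let $q=p^r$ be the exact power of a prime $p$ dividing an integer
$n\ne0$, and let $s$ be a positive integer with $|n|\le q^s$ and $q>12s+4$.
Then a positive $D(n)$-tuple has at most $12s+24$ elements not divisible
by~$p$.
\end{theorem}

\begin{corollary}[small constants]\label{cor:small}
For every prime $p$ we have $M_{\pm p}^+\le37$ and $M_{\pm p^2}^+\le40$. For
all but finitely many squarefree $n$ we have $M_n^+\le12\,\omega(n)+25$.
\end{corollary}

The arguments of~\cite{DL,DPP} rest on congruences
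$x_{ab}x_{cd}\equiv x_{ac}x_{bd}\pmod n$, where $x_{ab}^2=ab+n$; see
\cite[Lemma~3.1]{DL} and \cite[Lemma~5.1]{DPP}. We regard these as statements
about $2\times2$ determinants and pass to larger determinants, choosing the
sign of each square root $p$-adically. This gives Theorem~\ref{thm:reduced}
without any elimination. For Theorem~\ref{thm:main} we measure $a\in A$ by the
height of $a/\sqrt n$, which is a sum of contributions from the real place and
from the primes dividing $n$. We show that each place can carry a noticeable
share of the height for only a few elements. Elements of comparable height
are handled by a determinant in Section~\ref{sec:gap}, and elements of very
different heights by an auxiliary function in Section~\ref{sec:thue}.

The tools have well-known origins. Our determinants are interpolation
determinants as in Bombieri and Pila~\cite{BP}, Laurent~\cite{Laurent} and, in
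the $p$-adic case, Heath-Brown~\cite{HB}. Other determinants have been applied
to Diophantine tuples by Tsang and Yip~\cite{TY}, for higher powers, and by
Dujella, Kazalicki and Slijep\v cevi\'c~\cite{DKS}, for $D(1)$-quadruples. The
factorization of a differential operator in Lemma~\ref{lem:padic} is a device
from the work of Dwork and Robba~\cite{DR}. Section~\ref{sec:thue} follows
Thue's method (see~\cite{Bombieri}), with a Wronskian argument in the manner
of Shidlovsky and an extremal choice modelled on the semistability of Faltings
and W\"ustholz~\cite{FW}. The idea that many points at infinity make up for a
weak approximation appears in Corvaja and Zannier~\cite{CZ}.

\section{A determinant congruence}

For small $x$ in $\mathbb R$ or $\Q_p$, the symbol $(1+x)^{1/2}$ denotes the
sum of the binomial series. Recall that
\[
 4^d\binom{1/2}{d}\in\Z,\qquad
 \sum_{d\ge0}\left|\binom{1/2}{d}\right|=2.
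\]
If power series $g_i(t)=\sum_dg_{i,d}t^d$, $1\le i\le m$, converge at
$t_1,\ldots,t_m$ (absolutely, in the real case), then the Cauchy--Binet
formula gives
\begin{equation}\label{eq:CB}
 \det\bigl(g_i(t_j)\bigr)_{i,j}
 =\sum_{0\le d_1<\cdots<d_m}
 \det(g_{i,d_l})_{i,l}\,\det(t_j^{d_l})_{j,l}.
\end{equation}

\begin{proposition}\label{prop:reduced}
Let $q=p^r$ exactly divide $n$, and let $s$ be a positive integer with
$|n|\le q^s$ and $q>12s+4$. Then a $D(n)$-tuple has at most $12s+3$ elements
that lie in $[1,|n|^3]$ and are not divisible by $p$.
\end{proposition}

\begin{proof}
Put $m=6s+2$ and suppose that $b_1,\ldots,b_m,c_1,\ldots,c_m$ are $2m$ such
elements. Consider
\[
 \Delta=\det\left(\Bigl(1+\frac{n}{b_ic_j}\Bigr)^{1/2}\right)_{i,j}\in\Q_p,
 \qquad \gamma_d=\binom{1/2}{d}n^d.
\]
Let $V\ne0$ be the product of the Vandermonde determinants of the $p$-adic
units $1/b_i$ and of the $p$-adic units $1/c_j$. By~\eqref{eq:CB},
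\begin{equation}\label{eq:schur}
 \Delta=V\sum_{d_1<\cdots<d_m}S_{\mathbf d}\,\gamma_{d_1}\cdots\gamma_{d_m}.
\end{equation}
Here $S_{\mathbf d}\in\Z_p$ is a product of two values of a Schur polynomial,
and $S_{(0,\ldots,m-1)}=1$.

We claim that $\ord_p\gamma_d>\ord_p\gamma_j$ whenever $0\le j<m\le d$. Put
$r'=r-\ord_p2$, so that $p^{r'}>m\ge8$. From
$\gamma_i/\gamma_{i-1}=n(3-2i)/(2i)$ we get
\[
 \ord_p(\gamma_d/\gamma_j)\ge\sum_{i=j+1}^d(r'-\ord_pi).
\]
If $d<p^{r'+1}$, then no term is negative and the first term is positive.
Otherwise $j<d/p$, and the sum exceeds $r'd(1-1/p)-d/(p-1)$. This is
nonnegative because $r'(p-1)^2\ge p$. The claim follows.

Consequently the term $\mathbf d=(0,\ldots,m-1)$ in~\eqref{eq:schur} has
strictly smaller valuation than every other term. Hence $\Delta\ne0$ and
\[
 \ord_p\Delta=\ord_pV+\sum_{j<m}\ord_p\gamma_j\ge r\binom m2.
\]
For $p=2$ we have used $\ord_2\gamma_j\ge(r-2)j$ and $\ord_2V\ge2\binom m2$.

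Fix square roots of the $b_i$ and $c_j$ in $\overline{\Q}_p$, and put
$x_{ij}=\sqrt{b_i}\sqrt{c_j}\,(1+n/(b_ic_j))^{1/2}$. Then
$x_{ij}^2=b_ic_j+n$, so $x_{ij}\in\Z$, and $x_{ij}^2\le|n|^6$ since
$b_i\ne c_j$. The integer $\det(x_{ij})$ is $\Delta$ times a $p$-adic unit.
By Hadamard's inequality,
\[
 q^{m(m-1)/2}\le|\det(x_{ij})|\le(m|n|^6)^{m/2}\le(mq^{6s})^{m/2}.
\]
This gives $q\le m$, contrary to the hypothesis.
\end{proof}

\section{Lower bounds for heights}

The letters $v,w$ denote places of $\Q$, with the usual absolute values, and
$|x|_v^+=\max(1,|x|_v)$. If $z^2\in\Q^*$, then $|z|_v=|z^2|_v^{1/2}$ for every
extension of $|\cdot|_v$, and $\prod_v|z|_v=1$. For such $z$ put
$h(z)=\sum_v\log|z|_v^+$. Then
\[
 h(1/z)=h(z),\qquad h(zz')\le h(z)+h(z'),\qquad
 \bigl|\log|z|_v\bigr|\le h(z).
\]

Fix $n$ and a square root of $n$. For a nonzero integer $a$ define
\[
 z_a=\frac a{\sqrt n},\qquad \lambda_v(a)=\log|z_a|_v^+,\qquad
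 h_a=h(z_a)=\sum_v\lambda_v(a).
\]
Note that $\lambda_p(a)=0$ if $p\nmid n$. The binomial series has a smaller
disc of convergence at the prime $2$. To allow for this we put
\[
 \delta_2=\tfrac32\log8,\qquad \delta_v=0\quad(v\ne2),\qquad
 h_a^*=\sum_v\max(0,\lambda_v(a)-\delta_v).
\]

\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}
\item For $X\ge0$, at most $4e^{2X}+2$ nonzero integers $a$ satisfy
$h_a\le X$.
\item All but at most $46342$ nonzero integers $a$ satisfy $h_a^*>h_a/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\ge0$ and consider the nonzero integers $a$ with
\[
 \sum_{v\ne2}\lambda_v(a)+\max(0,\lambda_2(a)-\eta)\le X.
\]
If $a\ne b$ are two of them, then
$\log|z_a-z_b|_p\le\max(\lambda_p(a),\lambda_p(b))$ for all primes $p$. For the
real numbers $y_a=a/\sqrt{|n|}$, the product formula therefore gives
\[
 |y_a-y_b|\ge e^{-2X-\eta}\max(1,|y_a|)\max(1,|y_b|).
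\]
Thus the $y_a$ lying in $[-1,1]$ are at mutual distance at least
$e^{-2X-\eta}$, and so are the reciprocals of the others. Hence there are at
most $4e^{2X+\eta}+2$ such integers. Taking $\eta=0$ proves~(1).

Taking $\eta=X=\delta_2$, we find that $h_a^*\le\delta_2$ for at most
$4\cdot8^{9/2}+2<46343$ integers. All the others satisfy
$h_a\le h_a^*+\delta_2<2h_a^*$.
\end{proof}

\section{Wronskians and nonvanishing minors}

Let $u_1,\ldots,u_l$ be distinct nonzero elements of a field $\mathbb K$ of
characteristic zero. By a \emph{pair} we mean a two-element subset
$E=\{i,j\}$ of the index set. In $\mathbb K[[t]]$ put
\[
 f_E(t)=(1+u_it)^{1/2}(1+u_jt)^{1/2}.
\]
The polynomials $f_E^2$ are squarefree and have different sets of roots, so
they lie in different square classes of $\mathbb K(t)$. The $f_E$ are
therefore linearly independent over $\mathbb K(t)$.

\begin{lemma}\label{lem:wronskian}
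Let $\cE$ be a set of $M\ge1$ pairs, and let $P_E\in\mathbb K[t]$, $E\in\cE$,
be nonzero polynomials of degree at most $D$. The Wronskian of any basis of
the $\mathbb K$-span of the series $P_Ef_E$ has the form
\[
 W=Q\prod_{E\in\cE}f_E^{\,3-2M},\qquad
 0\ne Q\in\mathbb K[t],\qquad \deg Q\le MD+3\binom M2.
\]
\end{lemma}

\begin{proof}
A change of basis multiplies $W$ by a nonzero constant, so we may use the
basis $(P_Ef_E)$. Linear independence gives $W\ne0$. By induction,
$(P_Ef_E)^{(j)}$ is $f_E^{1-2j}$ times a polynomial of degree at most $D+j$.
For $j\le M-1$ it is therefore $f_E^{3-2M}$ times a polynomial of degree at
most $D+2(M-1)-j$. The sum of these degrees over $0\le j\le M-1$ is the
stated bound.
\end{proof}

The next lemma provides the minors used at the finite places. It is essential
that the number of points is only a constant multiple of the rank.

\begin{lemma}[$p$-adic zero estimate]\label{lem:padic}
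Let $p$ be a prime and $k\ge1$. Suppose that the $u_i$ lie in $4\Z_p$, that
$\cE$ is a set of $2k$ pairs, and that $t_1,\ldots,t_{16k}$ are distinct
elements of $2p\Z_p$. Then the matrix $(f_E(t_j))_{E\in\cE,\,j\le16k}$ has
rank at least $k+1$.
\end{lemma}

\begin{proof}
Put $M=2k$ and $\rho=|2p|_p$. For $g\in\Z_p[[t]][1/p]$, let $\|g\|$ be the
largest absolute value of a coefficient of $g$, and put
$\|g\|_\rho=\|g(2pt)\|$. Both norms are multiplicative, and
\[
 \|g'\|\le\|g\|,\qquad \|g'\|_\rho\le\rho^{-1}\|g\|_\rho.
\]
Each $f_E$ lies in $1+t\Z_p[[t]]$, so both of its norms equal $1$.

Let $\mathcal V$ be the $\Q_p$-span of the $f_E$, $E\in\cE$. The elements of
$\mathcal V$ with $\|g\|_\rho\le1$ form a lattice $\mathcal V_0$ of rank $M$.
The map $g\mapsto g(2pt)\bmod p$ embeds $\mathcal V_0/p\mathcal V_0$ in the
polynomial ring $\mathbb F_p[t]$. Choose a basis $g_1,\ldots,g_M$ of
$\mathcal V_0$ whose images have degrees $d_1<\cdots<d_M$, and put
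\[
 d=d_1+\cdots+d_M,\qquad W=\det\bigl(g_i^{(j-1)}\bigr),\qquad
 W^*=\det\bigl(g_i^{(d_j)}\bigr).
\]
We shall prove
\begin{equation}\label{eq:chain}
 \rho^{-d/2}\le\|W^*\|\le\|W\|\le\rho^{-4\binom M2}.
\end{equation}

The matrix with entries $(2p)^{d_j}g_i^{(d_j)}(0)/d_j!$ is integral. Modulo
$p$ it is triangular with nonzero diagonal, so its determinant is a unit.
Hence
\[
 \|W^*\|\ge|W^*(0)|_p=\rho^{-d}\prod_j|d_j!|_p
 \ge\rho^{-d}p^{-d/(p-1)}\ge\rho^{-d/2}.
\]

For the middle inequality, extend $\|\cdot\|$ to the fraction field of
$\Z_p[[t]]$, and let $\mathcal O$ be its valuation ring. By the quotient rule,
$\|y'\|\le\|y\|$ throughout this field. So $\mathcal O$ is stable under
$\partial=d/dt$ and contains every logarithmic derivative. Define
successively
\[
 L_0=1,\qquad y_i=L_{i-1}g_i,\qquad L_i=(\partial-y_i'/y_i)L_{i-1}.
\]
Then $L_i$ is monic of order $i$, has coefficients in $\mathcal O$, and
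annihilates $g_1,\ldots,g_i$. At each step $y_i\ne0$, because a monic operator
of order $i-1$ cannot annihilate $i$ linearly independent power series.
Differentiating $L_Mg=0$ repeatedly, we see that on $\mathcal V$ every power
of $\partial$ agrees with an $\mathcal O$-linear combination of
$1,\partial,\ldots,\partial^{M-1}$. Thus $W^*\in\mathcal OW$.

Finally, with $Q$ as in Lemma~\ref{lem:wronskian} for $D=0$,
\[
 \|W\|=\|Q\|\le\rho^{-\deg Q}\|Q\|_\rho=\rho^{-\deg Q}\|W\|_\rho
 \le\rho^{-3\binom M2}\rho^{-\binom M2}.
\]
This proves~\eqref{eq:chain}.

It follows that $kd_{k+1}\le d\le8\binom{2k}2<16k^2$, so $d_{k+1}<16k$. Let
$g$ be a nonzero linear combination of $g_1,\ldots,g_{k+1}$. After scaling,
$g(2pt)$ reduces to a nonzero polynomial of degree less than $16k$. By
Strassman's theorem, $g$ has fewer than $16k$ zeros in $2p\Z_p$. Evaluation at
$t_1,\ldots,t_{16k}$ is therefore injective on a subspace of $\mathcal V$ of
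dimension $k+1$.
\end{proof}

At the real place a classical fact is enough.

\begin{lemma}\label{lem:real}
Let $u_1,\ldots,u_m\in[-1,1]$ be distinct, and let
$t_1,\ldots,t_m\in(-1,1)$ be distinct. Then
$\det\bigl((1+u_it_j)^{1/2}\bigr)\ne0$.
\end{lemma}

\begin{proof}
We show by induction on $m$ that for real $\nu\notin\Z$ a nontrivial
combination $\sum_ic_i(1+u_it)^\nu$ has at most $m-1$ zeros in $(-1,1)$. This
is clear if $c_i=0$ for all $i<m$. Otherwise, divide by $(1+u_mt)^\nu$ and
differentiate. The result is
\[
 \nu(1+u_mt)^{-\nu-1}\sum_{i<m}c_i(u_i-u_m)(1+u_it)^{\nu-1},
\]
which has at most $m-2$ zeros. Rolle's theorem completes the induction.
\end{proof}

\section{Elements of comparable height}\label{sec:gap}

In this section and the next, $A$ is a $D(n)$-tuple, $v$ is a place of $\Q$,
and $k\ge64$ is a power of $4$. Put
\[
 \ell_\infty(k)=k,\qquad \ell_p(k)=2\sqrt k\quad(p\text{ prime}).
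\]

\begin{lemma}\label{lem:cluster}
Let $B,C\subset A$ be disjoint, with $|B|=\ell_v(k)+1$ and $|C|=16k$. Suppose
that $h_a\le H$ for all $a\in B\cup C$, where $e^{2H}\ge8k$. Let
$\sigma\in\{\pm1\}$ and $\Lambda>0$ satisfy
\[
 |z_bz_c|_v^\sigma\le e^{-\Lambda}\qquad(b\in B,\ c\in C).
\]
Then $\Lambda\le6H/k+\frac23\delta_v$.
\end{lemma}

\begin{proof}
Put $\zeta_a=z_a^\sigma$, so that $h(\zeta_a)=h_a$. Products and quotients of
two of the $\zeta_a$ are rational. We may assume $\Lambda>\frac23\delta_v$.
Then the binomial series defines
\[
 y_{bc}=(1+\zeta_b\zeta_c)^{1/2}\in\Q_v.
\]
Since $bc+n$ is a square, $y_{bc}$ is a rational multiple of $1/\sqrt n$ if
$\sigma=1$, and of $1/(\sqrt b\sqrt c)$ if $\sigma=-1$. Hence every minor
$\Delta$ of either of the matrices
\[
 (y_{bc})_{b,\,c},\qquad (y_{bc}y_{b'c})_{\{b,b'\},\,c}
\]
satisfies $\Delta^2\in\Q$, and the product formula applies to it if
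$\Delta\ne0$. For any extension of an absolute value $|\cdot|_w$ we have
\begin{equation}\label{eq:entries}
 |y_{bc}|_w^2\le|2|_w^+\,|\zeta_b|_w^+\,|\zeta_c|_w^+.
\end{equation}
Choose $b_0\in B$ with $|\zeta_{b_0}|_v$ maximal.

Suppose first that $v=p$. Put $u_b=4\zeta_b/\zeta_{b_0}$ and
$t_c=\zeta_{b_0}\zeta_c/4$. Then $u_b\in4\Z_p$ and
$|t_c|_p\le e^{-\Lambda}/|4|_p$. The last quantity is less than $1$ for odd
$p$ and less than $1/2$ for $p=2$, so $t_c\in2p\Z_p$. We have
$\binom{|B|}2\ge2k$ and $f_{\{b,b'\}}(t_c)=y_{bc}y_{b'c}$. By
Lemma~\ref{lem:padic}, the second matrix has a nonzero minor $\Delta$ of order
$k+1$. The $f_E$ have coefficients in $\Z_p$, so~\eqref{eq:CB} gives
\[
 \log|\Delta|_p\le-\binom{k+1}2\bigl(\Lambda-\tfrac23\delta_p\bigr).
\]
By~\eqref{eq:entries}, the ultrametric inequality and Hadamard's inequality,
\[
 \prod_{w\ne p}|\Delta|_w\le\bigl(2\sqrt{k+1}\,e^{2H}\bigr)^{k+1}
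 \le e^{3H(k+1)}.
\]
The product formula now gives the assertion.

Now let $v=\infty$. Put $u_b=\zeta_b/\zeta_{b_0}\in[-1,1]$ and
$t_c=\zeta_{b_0}\zeta_c$, so that $|t_c|\le e^{-\Lambda}$. Let $\Delta$ be any
minor of order $k+1$ of the first matrix. It is nonzero by
Lemma~\ref{lem:real}. By~\eqref{eq:CB} and Hadamard's inequality,
\[
 |\Delta|\le(k+1)^{k+1}e^{-\binom{k+1}2\Lambda}
 \sum_{d_0<\cdots<d_k}\prod_i\left|\binom{1/2}{d_i}\right|
 \le6^{k+1}e^{-\binom{k+1}2\Lambda},
\]
since the sum is at most $2^{k+1}/(k+1)!$. By~\eqref{eq:entries},
$\prod_p|\Delta|_p\le e^{H(k+1)}$. Hence $k\Lambda/2\le H+\log6\le3H$.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $A_0,B\subset A$ be disjoint, with $|A_0|\ge34k$ and $|B|=\ell_v(k)+1$.
If $h_a\le H$ for all $a\in A_0\cup B$, then
\[
 \min_{b\in B}\lambda_v(b)\le\frac{9H}k+\delta_v.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:count}(1) gives $e^{2H}\ge8k$. Denote the minimum by $\lambda$.
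We may assume $\lambda>0$, so that $|z_b|_v\ge e^\lambda$ for all $b\in B$.

If $16k$ elements $c\in A_0$ satisfy $|z_c|_v\ge e^{-\lambda/3}$, we apply
Lemma~\ref{lem:cluster} to $B$ and these elements, with $\sigma=-1$. Otherwise
more than $18k$ elements $c\in A_0$ satisfy $|z_c|_v<e^{-\lambda/3}$. We then
choose both sets of Lemma~\ref{lem:cluster} among these elements and take
$\sigma=1$. In either case the lemma applies with $\Lambda=2\lambda/3$.
\end{proof}

\section{Elements of very different heights}\label{sec:thue}

\begin{proposition}\label{prop:thue}
Let $c_1,\ldots,c_k\in A$ be distinct, with $h_{c_i}\le H_0$, where
$H_0\ge3$. Let $a,b\in A$ satisfy
\[
 \lambda_v(a)\ge\frac{16}k\,h_a,\qquad
 \lambda_v(b)\ge\frac{16}k\,h_b,\qquad h_a\ge k^6H_0.
\]
Then $h_b<k^6h_a$.
\end{proposition}

\begin{proof}
Assume that $h_b\ge k^6h_a$. We shall construct a nonzero rational number that
violates the product formula.

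\emph{Normalization.}
Choose $\theta\in\Q^*$ so that $(u_1,\ldots,u_k)$, where $u_i=\theta/c_i$, is
$4$ times a primitive integer vector. Put $U=\max|u_i|$ and $G=2kH_0$. By the
product formula,
\[
 U/4=\prod_w\max_i|1/z_{c_i}|_w\le e^{kH_0},
\]
and hence
\[
 H_0+\log(4U)\le G\le h_a/k.
\]
The series $f_E=\sum_jf_{E,j}t^j$ attached to $u_1,\ldots,u_k$ have integer
coefficients, with $|f_{E,j}|\le2U^j$.

Put $\alpha=n/(\theta a)$ and $\beta=n/(\theta b)$. Since
$u_i\alpha=1/(z_az_{c_i})$ and $u_i\beta=1/(z_bz_{c_i})$, we have
\begin{equation}\label{eq:heights}
 h(\alpha)\le h_a+G,\qquad h(1+u_i\alpha)\le h_a+G,\qquad h(\beta)\le h_b+G.
\end{equation}
Let $R=4U$ if $v=\infty$, and $R=1$ otherwise. The same identities give
\begin{equation}\label{eq:small}
 R|\alpha|_v\le e^{G-\lambda_v(a)}\le e^{-15h_a/k},\qquad
 R|\beta|_v\le e^{G-\lambda_v(b)}\le e^{-15h_b/k}.
\end{equation}
In particular, $\alpha$ and $\beta$ lie in a disc about $0$ in $\Q_v$ on which
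every $f_E$ converges and has no zero. Moreover,
\begin{equation}\label{eq:rational}
 f_E(\alpha)f_E(\beta)\in\Q^*.
\end{equation}
Indeed, $a$ and $b$ differ from all the $c_i$, and for $E=\{i,j\}$ the square
of this number is
\[
 \frac{(ac_i+n)(ac_j+n)(bc_i+n)(bc_j+n)}{(abc_ic_j)^2}.
\]

\emph{The auxiliary function.}
Put $J=k/4$ and $T=\lceil Jh_b/h_a\rceil$. Then
\begin{equation}\label{eq:T}
 T\ge16k^6,\qquad \frac k4\,h_b\le Th_a\le\frac k3\,h_b.
\end{equation}
For a nonempty set $\cE$ of pairs, let $r(\cE)$ be the rank of the matrix
$(f_{E,j})_{E\in\cE,\,0\le j<J}$. Thus $1\le r(\cE)\le J$. Fix $\cE$ for which
$\kappa=|\cE|/r(\cE)$ is as large as possible. Comparison with the set of all
pairs gives $\kappa\ge\binom k2/J=2(k-1)$. Therefore
\[
 N:=\lceil(1+k^{-3})T/\kappa\rceil\le T/k.
\]

We seek polynomials $P_E\in\Z[t]$ of degree less than $N$, not all zero, such
that
\[
 F(t,x)=\sum_{E\in\cE}P_E(t)f_E(t)f_E(x)=\sum_{i,j\ge0}F_{ij}t^ix^j
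\]
satisfies
\begin{equation}\label{eq:vanish}
 F_{ij}=0\qquad(i<T,\ j<J).
\end{equation}
For each $i$, these $J$ conditions follow from $r(\cE)$ of them. We thus have
$m_1=r(\cE)T$ linear equations in $m_2=|\cE|N$ unknowns, where
$(1+k^{-3})m_1\le m_2\le kT$. Their coefficients are integers of absolute
value at most $Y=4U^{T+J}$. Siegel's lemma \cite[Lemma~2.9.1]{BG} provides a
nonzero integer solution bounded by
\[
 (m_2Y)^{m_1/(m_2-m_1)}\le(4kTU^{T+J})^{k^3}\le U^{2k^3T}.
\]
Let $L$ be the sum of the absolute values of all coefficients of all the
$P_E$. Then
\begin{equation}\label{eq:L}
 L\le kTU^{2k^3T},\qquad F_{ij}\in\Z,\qquad |F_{ij}|\le4LU^{i+j}.
\end{equation}

\emph{Nonvanishing.}
Let $\cE'$ consist of the $E\in\cE$ with $P_E\ne0$, and put $M=|\cE'|$ and
$r'=r(\cE')$. The choice of $\cE$ ensures that $M\le\kappa r'$. Let
$\mathcal V$ be the $\Q_v$-span of the $M$ linearly independent series
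$P_Ef_E$, $E\in\cE'$, and let $Q$ be the polynomial of
Lemma~\ref{lem:wronskian}.

The series $\sum_Ef_{E,j}P_Ef_E$, $0\le j<J$, span a subspace of $\mathcal V$
of dimension $r'$. By~\eqref{eq:vanish}, they vanish to order at least $T$ at
$t=0$. Computing the Wronskian in a basis that extends a basis of this
subspace, we see that $Q$ vanishes at $0$ to order at least $r'(T-M+1)$.
Next, $F(t,\beta)$ is a nonzero element of $\mathcal V$. Let $\tau\ge0$ be its
order of vanishing at $t=\alpha$. In the same way, $Q$ vanishes at $\alpha$ to
order at least $\tau-M+1$. As $\alpha\ne0$,
\[
 r'(T-M+1)+\tau-M+1\le M(N-1)+3\binom M2\le r'(1+k^{-3})T+3\binom M2.
\]
Using $r'\le\min(J,M)$, $M\le k^2/2$ and~\eqref{eq:T}, we obtain
\begin{equation}\label{eq:tau}
 \tau\le\frac{JT}{k^3}+\frac52M^2\le\frac T{4k^2}+k^4\le\frac T{k^2}.
\end{equation}

\emph{The product formula.}
Let $\xi\ne0$ be the coefficient of $(t-\alpha)^\tau$ in $F(t,\beta)$. With
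$\tilde u_i=u_i/(1+u_i\alpha)$, we have
\[
 \xi=\sum_{E=\{i,j\}\in\cE}f_E(\alpha)f_E(\beta)
 \sum_{l_0+l_1+l_2=\tau}\frac{P_E^{(l_0)}(\alpha)}{l_0!}
 \binom{1/2}{l_1}\binom{1/2}{l_2}\tilde u_i^{\,l_1}\tilde u_j^{\,l_2}.
\]
By~\eqref{eq:rational}, every term is rational. Put
$\Gamma_\infty=2^NL(4U)^{\tau+2}$, and $\Gamma_p=1$ for primes $p$. The
numbers $\binom{1/2}{l}u_i^l$ are integers. Also
$|f_E(\alpha)f_E(\beta)|_w\le|\alpha|_w^+|\beta|_w^+$ for finite $w$, and the
same holds with an extra factor $4U^2$ for $w=\infty$. Hence, at every place
$w$,
\begin{equation}\label{eq:everywhere}
 |\xi|_w\le\Gamma_w\,(|\alpha|_w^+)^N\,|\beta|_w^+
 \prod_{i=1}^k\bigl(|(1+u_i\alpha)^{-1}|_w^+\bigr)^\tau.
\end{equation}

At $v$ we use instead the expansion
\[
 \xi=\sum_{i\ge\tau,\ j\ge0}F_{ij}\binom i\tau\alpha^{i-\tau}\beta^j,
\]
in which only terms with $i\ge T$ or $j\ge J$ occur. For finite $v$ the
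coefficients are $v$-adic integers. For $v=\infty$ the general term is at most
\[
 4L(4U)^\tau\,2^{-i}4^{-j}(R|\alpha|)^{i-\tau}(R|\beta|)^j
\]
in absolute value, by~\eqref{eq:L}. In both cases \eqref{eq:small},
\eqref{eq:T} and~\eqref{eq:tau} give
\begin{equation}\label{eq:atv}
 |\xi|_v\le\Gamma_v\max\bigl((R|\alpha|_v)^{T-\tau},(R|\beta|_v)^J\bigr)
 \le\Gamma_ve^{-3h_b}.
\end{equation}
Multiply~\eqref{eq:atv} by the inequalities~\eqref{eq:everywhere} for
$w\ne v$. In view of~\eqref{eq:heights}, the product formula yields
\begin{equation}\label{eq:final}
 3h_b\le\log\Gamma_\infty+(N+k\tau)(h_a+G)+h_b+G.
\end{equation}
On the other hand, \eqref{eq:T}, \eqref{eq:L} and~\eqref{eq:tau} show that
\begin{gather*}
 \log\Gamma_\infty\le3k^3TG=6k^4TH_0\le\frac{6Th_a}{k^2}\le\frac{2h_b}k,\\
 (N+k\tau)(h_a+G)\le\frac{2T}k\Bigl(1+\frac1k\Bigr)h_a<\frac7{10}\,h_b.
\end{gather*}
Since $G\le h_b/k$, the right-hand side of~\eqref{eq:final} is less than
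$2h_b$. This is the desired contradiction.
\end{proof}

\section{Proofs of the theorems and consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\omega=\omega(n)$, and let $K$ be the least power of $4$ with
$K\ge256\,\omega$. Thus $K<1024\,\omega$. Let $A$ be a $D(n)$-tuple; we may
assume that $|A|>34K$. Order $A$ by height, let $A_0$ consist of the first
$34K$ elements, and put $A_1=A\setminus A_0$ and $H_0=\max_{a\in A_0}h_a$.
Lemma~\ref{lem:count}(1) gives $H_0\ge3$. For $a\in A_1$ define
\[
 \mu_v(a)=\frac{\max(0,\lambda_v(a)-\delta_v)}{h_a}\in[0,1].
\]

We claim that, for every place $v$ and every $k=4^j$ with $64\le k\le K$,
\begin{equation}\label{eq:level}
 \#\{a\in A_1:\mu_v(a)>18/k\}\le24j\,\ell_v(k).
\end{equation}
All elements of this set have height at least $H_0$. Let $X$ be the least of
their heights that is at least $k^6H_0$, and put $X=k^6H_0$ if there is none.
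By Proposition~\ref{prop:thue}, all their heights lie in
\[
 [H_0,k^6H_0)\cup[X,k^6X).
\]
Since $k^6=2^{12j}$, this is a union of $24j$ intervals $[Z,2Z)$ with
$Z\ge H_0$. Suppose that one of them contains the heights of $\ell_v(k)+1$
elements of the set. Proposition~\ref{prop:gap}, with $H=2Z$, then shows that
one of these elements satisfies $\lambda_v(b)-\delta_v\le18Z/k\le18h_b/k$,
which is false. This proves~\eqref{eq:level}.

Let $p$ be a prime. Group the elements with $\mu_p(a)>18/K$ according to the
integer $j\ge3$ for which $18/4^j<\mu_p(a)\le18/4^{j-1}$.
Then~\eqref{eq:level} gives
\begin{equation}\label{eq:mass}
 \sum_{\substack{a\in A_1\\ \mu_p(a)>18/K}}\mu_p(a)
 \le\sum_{j\ge3}\frac{18}{4^{j-1}}\cdot24j\cdot2^{j+1}
 =3456\sum_{j\ge3}\frac j{2^j}=3456.
\end{equation}

Delete from $A_1$ the elements with $\mu_\infty(a)>18/256$.
By~\eqref{eq:level} with $j=4$, there are at most $24576$ of them. Delete also
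the elements with $h_a^*\le h_a/2$, of which there are at most $46342$ by
Lemma~\ref{lem:count}(2). Every remaining element satisfies
$\mu_\infty(a)+\sum_{p\mid n}\mu_p(a)>1/2$, and hence
\[
 \sum_{\substack{p\mid n\\ \mu_p(a)>18/K}}\mu_p(a)
 >\frac12-\frac{18}{256}-\frac{18\,\omega}K\ge\frac{23}{64}.
\]
Summing~\eqref{eq:mass} over $p\mid n$, we conclude that at most
$\frac{64}{23}\cdot3456\,\omega<9617\,\omega$ elements remain. Therefore
\[
 |A|<34K+70918+9617\,\omega.
\]
If $\omega=1$, then $K=256$ and the right-hand side is $89239$. If
$\omega\ge2$, it is less than $44433\,\omega+70918<10^5\,\omega$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:pp} and~\ref{cor:rational}]
The first is the case $\omega(n)=1$. For the second, choose a common
denominator $d$ of the elements of $A$ whose set of prime divisors is $S$.
Then $\{da:a\in A\}$ is a $D(d^2)$-tuple, and $\omega(d^2)=|S|$.
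\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Dujella~\cite{Dcamb} proved that, for every $n\ne0$, a positive $D(n)$-tuple
has at most $21$ elements greater than $|n|^3$. Together with
Proposition~\ref{prop:reduced}, this gives the bound $12s+24$. For
$n=\pm p^r$ with $p^r>16$ we take $s=1$ and obtain $36$. For $p^r\le16$ we use
the bound $M_n^+\le31$ of~\cite{DBounds}, valid for $|n|\le400$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
We treat the multiples of $p$ as in~\cite{DPP}. If $\ord_pn=1$, then a
$D(n)$-tuple contains at most one multiple of $p$, since two of them would
give $\ord_p(ab+n)=1$. Hence $M_{\pm p}^+\le37$. In a positive
$D(\pm p^2)$-tuple, the multiples of $p$ become a positive $D(\pm1)$-tuple
after division by $p$. There are at most four of them by~\cite{HTZ,BCM}, so
$M_{\pm p^2}^+\le40$.

Now let $n$ be squarefree with largest prime factor $p$, so that
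$|n|\le p^{\omega(n)}$. If $p>12\,\omega(n)+4$, then
Theorem~\ref{thm:reduced} with $s=\omega(n)$ gives
$M_n^+\le12\,\omega(n)+25$. Otherwise $p\le12\pi(p)+4$. This bounds $p$ and
leaves only finitely many $n$.
\end{proof}

\begin{remark}
The series in~\eqref{eq:mass} converges because $\ell_p(k)$ has order
$\sqrt k$. This is why the rows in Lemma~\ref{lem:padic} are indexed by pairs
of elements. Rows indexed by single elements would give $\ell_p(k)$ of order
$k$, and would cost a factor of order $\log^2K$.
\end{remark}

\begin{remark}
We do not prove that $M_n$ is bounded independently of $\omega(n)$. Such a
bound would also bound the size of all rational Diophantine tuples. Our
argument draws information from a place only when many of the numbers
$a/\sqrt n$ are large there. It says nothing about a tuple in which each
element owes its height to a different prime, so a bound $o(\omega(n))$
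appears to need a new idea.
\end{remark}

\end{document}
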